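# A short proof of Tsuzuki's first-moment formula for holomorphic cusp forms on O(m,2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuzuki evaluated, with an exponentially small error, a weighted average of central standard $L$-values of holomorphic cusp forms of large weight on $\mathrm O(m,2)$. We give a short proof by integrating the classical Poincaré series against a rank one Eisenstein series near the central point. Both error terms are controlled by one lattice point count. The proof covers all $m\ge3$, allows a small shift of the central point, and corrects the printed main term in two cases.

## 1. Introduction

**Previous work.** Tsuzuki [T, Theorem 1.1] computes the average of $L(F,\frac12)$ over cusp forms $F$ of weight $l$, weighted by a squared Bessel period and a Hecke eigenvalue, with error $O(C^{-l})$. For $m=3$, Kowalski, Saha and Tsimerman [KST1] had treated such averages outside the critical strip. Blomer [B] had treated a case of the central value, with error $O(l^{-1})$. Both use Kitaoka's Petersson formula.

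To my knowledge, Tsuzuki's is the only proof for general $m$ or with an exponential error. The paper [T2] specialises it, and [KT] continues its method. It builds a regularised Poincaré series from Shintani functions and splits its Fourier coefficient into five families of orbital integrals. These are evaluated or estimated with special functions for large $\operatorname{Re}s$, and the centre is reached by the Phragmén–Lindelöf principle.

**What is new.** We take the two periods in the opposite order. We restrict the ordinary Poincaré series to $\mathrm O(m,1)$ and integrate it against the Eisenstein series, directly near $s=0$. The summands have size at most $t^le^{-ct}$, where $t$ is the height, so the mass lies at $t\asymp l$. There are then three steps.

1. The terms outside one double coset have bounded height, because a nonzero integer has absolute value at least 1.
2. On the remaining double coset, the Eisenstein series can be replaced by its constant term.
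3. The constant term gives Euler's integral for $\Gamma$.

This proves the shifted formula of Theorem 2, which needs no temperedness. It also upgrades the limit formula [T, Theorem 1.2] to an asymptotic formula with exponential error.

The idea of treating a Poincaré series of large weight without computing its Fourier expansion appears in [KST2]. Bounding Poincaré series by counting lattice points is classical. Our treatment of the finite places in the main term follows the same route as [T], and is given in full. No result proved in [T] is used. The results we quote (§3) are also inputs to Tsuzuki's proof, and none of them involves an average over $F$.

## 2. The theorem

### Groups

Let $m\ge3$ and $\rho=(m-1)/2$. Let $\mathcal L=\mathbb Zv\oplus\mathcal L_1\oplus\mathbb Zv'$ be a maximal even lattice of signature $(m,2)$. Here $v,v'$ are isotropic and orthogonal to $\mathcal L_1$, with $\langle v,v'\rangle=1$, and $\mathcal L_1$ is the sum of a hyperbolic plane and a positive definite lattice. Put $Q[x]=\langle x,x\rangle$, $V_1=\mathcal L_1\otimes\mathbb Q$ and $\mathfrak d=[\mathcal L^*:\mathcal L]$.

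Let $G$ be the orthogonal group of $\mathcal L\otimes\mathbb Q$. Let $K=\prod K_p\subset G(\mathbb A_f)$ be the discriminant kernel, that is, the group preserving $\mathcal L$ and acting trivially on $\mathcal L^*/\mathcal L$. The stabiliser of $\mathbb Qv$ is $P=MN$, where
$$M=\{\mathsf m(r,g)=\operatorname{diag}(r,g,r^{-1}):g\in\mathrm O(V_1)\},\qquad N=\{\mathsf n(X):X\in V_1\}.$$
Write $a_r=\mathsf m(r,1)$.

Fix a primitive $\xi\in\mathcal L_1^*$ with $Q[\xi]=-\Delta<0$ such that $\mathcal L_1\cap\xi^\perp$ is maximal. Let $\mathfrak d_\xi$ be the discriminant of this lattice, and put $c=2\pi\sqrt{2\Delta}$. Define $\psi_\xi(\mathsf n(X))=\psi(\langle\xi,X\rangle)$, where $\psi$ is the character of $\mathbb A/\mathbb Q$ equal to $e^{2\pi ix}$ on $\mathbb R$.

Let $G'$ be the stabiliser of $\xi$ in $G$, and let $P',N',K'$ be its intersections with $P,N,K$. Put $H=\mathrm O(V_1\cap\xi^\perp)$ and $K_H=K\cap H(\mathbb A_f)$. Thus $P'=N'\{a_r\}H$, and $K'$, $K_H$ are the discriminant kernels of $\mathcal L\cap\xi^\perp$, $\mathcal L_1\cap\xi^\perp$. At finite places, Haar measures give volume 1 to the intersection with $K$.

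### Cusp forms

Let
$$\mathcal D=\{\mathfrak z=X+iY\in V_1\otimes\mathbb C:Q[Y]<0,\ \langle\xi,Y\rangle>0\},\qquad \mathfrak z_0=-i\sqrt{2/\Delta}\,\xi .$$
Put $\tilde{\mathfrak z}=-\frac12Q[\mathfrak z]v+\mathfrak z+v'$. An index two subgroup $G(\mathbb R)^+$ acts on $\mathcal D$ by $g\tilde{\mathfrak z}=J(g,\mathfrak z)\widetilde{g\mathfrak z}$. In particular $\mathsf n(X)\mathfrak z=\mathfrak z+X$ with $J=1$, and $\mathsf m(r,g)\mathfrak z=rg\mathfrak z$ with $J=r^{-1}$.

For a subgroup $R\subset G$, let $R_{\mathbb A}$ and $R_{\mathbb Q}$ be the groups of adelic and rational points whose real component lies in $G(\mathbb R)^+$. The *height* of $g\in G_{\mathbb A}$ is
$$t(g)=|J(g_\infty,\mathfrak z_0)|^{-1}=(|Q[Y]|/2)^{1/2},\qquad Y=\operatorname{Im}g_\infty\mathfrak z_0 .$$

A cusp form of weight $l$ is a bounded function $F$ on $G_{\mathbb Q}\backslash G_{\mathbb A}/K$ such that $J(g_\infty,\mathfrak z_0)^lF(g_\infty g_f)$ is a holomorphic function of $g_\infty\mathfrak z_0$. It has an expansion
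$$F(g)=\sum_\eta a_F(g_f;\eta)W_\eta(g_\infty),\qquad W_\eta(g)=J(g,\mathfrak z_0)^{-l}e^{2\pi i\langle\eta,g\mathfrak z_0\rangle},$$
over the $\eta\in V_1$ in the open negative cone containing $\xi$. Note that $W_\xi(a_t)=t^le^{-ct}$.

For the Petersson product we use the measure $\frac12|Q[Y]|^{-m}dX\,dY$ on $\mathcal D$, with self-dual $dX,dY$. This is the scale that reproduces the constant in [T]. Multiplying the measure by a constant divides both $\mu_l$ and $b$ below by that constant.

Let $\mathcal B_l$ be an orthonormal basis of Hecke eigenforms. All $L$-functions are finite Euler products, with the standard factors of [MS].

### Forms on $H$

Let $[H]=H(\mathbb Q)\backslash H(\mathbb A_f)$. Let $u_j$ be representatives of the finite set $[H]/K_H$, and put $e_j=\#(H(\mathbb Q)\cap u_jK_Hu_j^{-1})$. Then $\int_{[H]}f=\sum_jf(u_j)/e_j$ for $K_H$-invariant $f$.

Let $\mathcal U$ be an irreducible $H(\mathbb A_f)$-module of smooth functions on $[H]$, with $\mathcal U^{K_H}\ne0$. For $f\in\mathcal U^{K_H}$ put
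$$a_F^f(n\xi)=\sum_j f(u_j)\,a_F(u_j;n\xi)/e_j .$$

Let $\sigma=\mathsf m(-1,r_\xi)$, where $r_\xi$ is the reflection in $\xi$. It commutes with $H$ and with every $a_r$, it fixes $\mathfrak z_0$, and $J(\sigma,\mathfrak z)=-1$.

**Lemma 1.** *The set $H(\mathbb Q_p)\cap\sigma K_p$ is nonempty if and only if $2\xi\in\mathcal L_p$.*

*Proof.* The set is nonempty exactly when some $k\in K_p$ acts as $-1$ on $v,v',\xi$. In that case $2\xi=\xi-k\xi\in\mathcal L_p$.

Conversely, $\mathcal L_1$ is spanned by isotropic vectors lying in hyperbolic planes of $\mathcal L_1$. Since $\xi$ is primitive, one of them pairs with $\xi$ to a $p$-adic unit. Splitting off that plane over $\mathbb Z_p$, we may write $\xi=(a,x,1)$. If $2\xi\in\mathcal L_p$, the Eichler transformation attached to $-2x$ lies in $K_p$ and sends $\xi$ to $(a,-x,1)$. Composing it with $-1$ on both hyperbolic planes gives $k$. ∎

Choose $\theta_p$ in this set when it is nonempty, and put $\theta_p=1$ otherwise. Then $\theta=(\theta_p)$ normalises $K_H$, and $\theta^2\in K_H$. Right translation by $\theta$ is Tsuzuki's involution $\tau$ of $\mathcal U^{K_H}$.

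Fix an orthonormal basis of $\mathcal U^{K_H}$ with $\tau f=\epsilon_ff$. Put $\chi=\operatorname{tr}\tau/\dim\mathcal U^{K_H}$. Let $\delta=1$ if $2\xi\in\mathcal L_1$, and $\delta=0$ otherwise.

### The two measures

Let $S$ be a finite set of primes at which $\mathfrak d$ and $\Delta$ are units. Such primes are odd. Let $\phi=\bigotimes\phi_p$, where $\phi_p$ is a spherical Hecke function for $p\in S$ and $\phi_p=1_{K_p}$ otherwise. Write $\hat\phi=\prod_{p\in S}\hat\phi_p$ for its spherical transform. Let $\nu_F$ and $(z_p)$ be the Satake parameters of $F$ and $\mathcal U$ at $S$.

Tsuzuki's average is
$$\mu_l(\alpha)=\frac{\omega_l}{\dim\mathcal U^{K_H}}\sum_{f:\ \epsilon_f=(-1)^l}\ \sum_{F\in\mathcal B_l}\alpha(\nu_F)\,L(F,\tfrac12)\,|a_F^f(\xi)|^2,$$
where
$$\omega_l=\frac{(2c)^{m-2l}\,\Gamma(2l-\rho)\,\Gamma(l-\rho-\frac12)\,\Gamma(l-2\rho)}{4\,\Gamma(l-\frac\rho2)\,\Gamma(l-\frac\rho2+\frac12)} .$$

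Let $\iota=1$ for even $m$ and $\iota=0$ for odd $m$. For $p\in S$ put
$$\mathcal I_p(z,\nu)=\frac{\Delta_{G,p}\,L(\frac12,z\times\nu)}{L(1,z,\mathrm{Ad})\,L(1,\nu,\mathrm{Ad})},\qquad U_p(s;z,\nu)=\frac{L(\frac12+s,\nu)}{L(1+s,z)\,\zeta_p(1+2s)^\iota}.$$
These are local factors for the special orthogonal groups. Here
$$\Delta_{G,p}=L_p(\tfrac m2+1,\chi_Q)^\iota\prod_{1\le j\le(m+1)/2}\zeta_p(2j),$$
with $\chi_Q$ the discriminant character. If the $z_p$ are tempered, define
$$\Lambda_s(\alpha)=\int\alpha(\nu)\prod_{p\in S}\mathcal I_p(z_p,\nu_p)\,U_p(s;z_p,\nu_p)\,d\mu_p^{\rm Pl}(\nu_p),\qquad\operatorname{Re}s>-\tfrac12,$$
where $\mu_p^{\rm Pl}$ is the spherical Plancherel measure. Then $\Lambda_0$ is the measure $\boldsymbol\Lambda^{\xi,(z_S)}$ of [T]. We write $\Lambda_0'$ for the derivative of $\Lambda_s$ at $s=0$.

Finally, put
$$D(s)=L(\mathcal U,1+s)\,\zeta(1+2s)^\iota=D_{-1}s^{-1}+D_0+O(s),$$
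$$\Gamma_\xi(s)=(2^{-\iota}\mathfrak d_\xi)^{s/2}\,\Gamma_{\mathbb R}(1+2s)^\iota\prod_{1\le j\le\rho}\Gamma_{\mathbb C}(s+1+\rho-j),$$
$$g_l(s)=c^{-(s+l-\rho)}\Gamma(s+l-\rho),\qquad \Gamma_l(s)=\Gamma_\xi(s)g_l(s).$$

**Theorem 1.** *Suppose that $\mathcal U$ is tempered at the primes of $S$. Put $b=(1+\delta)(\mathfrak d/2)^{-1/2}(\pi/4)^{-\rho}$. For each $\phi$ there is $C>1$ such that, as $l\to\infty$,*
$$\mu_l(\hat\phi)=b\,\bigl(1+(-1)^l\chi\bigr)\Bigl\{D_0\Lambda_0(\hat\phi)+D_{-1}\Bigl(\frac{\Gamma_l'}{\Gamma_l}(0)\Lambda_0(\hat\phi)+\Lambda_0'(\hat\phi)\Bigr)\Bigr\}+O(C^{-l}).$$
*In particular, if $m$ is odd and $L(\mathcal U,s)$ is regular at $s=1$, then*
$$\mu_l(\hat\phi)=b\,\bigl(1+(-1)^l\chi\bigr)L(\mathcal U,1)\,\Lambda_0(\hat\phi)+O(C^{-l}).$$

### Comparison with the printed statement

For odd $m$ and $2\xi\in\mathcal L_1$, which includes all the applications in [T], the second formula is exactly [T, Theorem 1.1]. Since $(\Gamma_l'/\Gamma_l)(0)=\log l+O(1)$, the first formula gives [T, Theorem 1.2]. In the other cases we obtain the same error term, but the printed main term must be corrected.

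* **The case $2\xi\notin\mathcal L_1$.** The factor $2\delta$ in [T] should be $1+\delta$. The condition $2\xi\in\mathcal L_1$ governs only the contribution of $\sigma$, but in [T, Lemma 6.1] it is attached to the identity as well.
* **Even $m$.** Here $D_{-1}=\frac12L(\mathcal U,1)$ and $D_0=\frac12L'(\mathcal U,1)+\gamma_EL(\mathcal U,1)$, with $\gamma_E$ Euler's constant. So there is a term in $\log l$ when $L(\mathcal U,1)\ne0$, whereas the printed main term is bounded. In [T, Lemma 5.7] the constant term at the pole $s=0$ is taken without differentiating the other factors that depend on $s$.

As a check, take $m=3$, $\mathfrak d=\Delta=2$, $S=\emptyset$ and $\mathcal U$ trivial. The braces become
$$L(1,\chi_{-4})\Bigl(\frac{\Gamma'}{\Gamma}(l-1)-\log4\pi^2\Bigr)+L'(1,\chi_{-4}),$$
in agreement with [B, §5].

## 3. Quoted results

**(A) Sugano's Dirichlet series** ([Su]; for the present normalisation, in integral form, see [T1, Proposition 17]). For $F\in\mathcal B_l$, $f\in\mathcal U^{K_H}$ and large $\operatorname{Re}s$,
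$$D(s)\sum_{n\ge1}a_F^f(n\xi)\,n^{-(s+l-\rho)}=a_F^f(\xi)\,L(F,\tfrac12+s).$$

**(B) The Eisenstein series.** Let $K'_\infty\cong\mathrm O(m)$ be the stabiliser of $\mathfrak z_0$ in $G'(\mathbb R)$. On it $J(\cdot,\mathfrak z_0)=1$. We have $G'_{\mathbb A}=P'_{\mathbb A}K'K'_\infty$ [MS, Proposition 1.2]. Put
$$f_s(na_ruk)=|r|_{\mathbb A}^{s+\rho}f(u_f),\qquad E(s,h)=\sum_{\gamma\in P'_{\mathbb Q}\backslash G'_{\mathbb Q}}f_s(\gamma h),$$
continued meromorphically. By [MS, Theorem 4.1 and Proposition 4.3], $D$ has at most a simple pole at $0$, and
$$E^*(s,h)=\Gamma_\xi(s)D(s)E(s,h)\quad\text{is even in }s.$$

We combine this with the general theory of Eisenstein series [MW]. The series $E$ is holomorphic at $s=0$, so $E^*$ is too, by evenness. Fix $0<\varepsilon<\frac12$ such that $E^*$ and $sD(s)$ are holomorphic on $|s|\le\varepsilon$.

The constant term of $E$ along $N'$ is $f_s$ plus a function of exponent $\rho-s$. By evenness, the constant term of $E^*$ is therefore
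$$E^*_0=\Gamma_\xi(s)D(s)f_s+\Gamma_\xi(-s)D(-s)f_{-s}.\tag{1}$$

Normalise the Haar measure on $G'_{\mathbb A}$ so that, for right $K'K'_\infty$-invariant $\Psi$,
$$\int_{P'_{\mathbb Q}\backslash G'_{\mathbb A}}\Psi=\int_0^\infty\!\int_{[H]}\int_{N'_{\mathbb Q}\backslash N'_{\mathbb A}}\Psi(nua_t)\,dn\,du\,t^{-2\rho}\frac{dt}t,\tag{2}$$
where $dn$ has mass 1 and $a_t$ sits at the real place. There are $A_1,c_1>0$ such that, uniformly for $|s|=\varepsilon$ and $t>0$,
$$(E^*-E_0^*)(s,nua_t)\ll t^{-A_1}e^{-c_1t},\qquad \int_{G'_{\mathbb Q}\backslash G'_{\mathbb A}}|E^*(s,h)|\,dh\ll1.\tag{3}$$

These are the usual rank one estimates, and we recall why they hold. For bounded $t$, the first is moderate growth. For fixed $u$, $E^*$ is a periodic Laplace eigenfunction on hyperbolic $m$-space. Its nonconstant Fourier modes are thus multiples of $t^\rho K_s(|\lambda|t)$, with $\lambda\neq0$ in a lattice. Bounding each mode at a fixed large height $t_0$ shows that it is $O(t^\rho e^{-|\lambda|(t-t_0)})$ for $t\ge t_0$. Summing over $\lambda$ gives the first estimate for large $t$. The second follows because $E^*\ll t^{\rho+\varepsilon}$ on a Siegel set.

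**(C) Unramified Bessel functions.** Let $p\in S$. Let $G^0,H^0$ be the special orthogonal groups over $\mathbb Q_p$, with zonal spherical functions $\Omega^G_\nu,\Omega^H_z$. Put $N_j=\mathsf n(p^{-j}\mathcal L_{1,p})$. For tempered $z,\nu$, define
$$\beta_\nu(g)=\lim_{j\to\infty}\int_{N_j}\Omega^G_{-\nu}(ng)\psi_\xi(n)^{-1}dn,\qquad B_{z,\nu}(g)=\int_{H^0}\Omega_z^H(u)\beta_\nu(ug)\,du.$$
By Liu [L, Proposition 3.1, Theorems 2.1 and 2.2], the limit exists, the last integral converges absolutely, and $B_{z,\nu}(1)=\mathcal I_p(z,\nu)$.

By construction, $B_{z,\nu}$ is left $(N,\psi_\xi)$-equivariant and is a spherical Hecke eigenfunction for $H^0$ on the left and $G^0$ on the right. The local form of (A) applies to any such function ([Su, Proposition 2]; see also [KMS]). For large $\operatorname{Re}s$ it gives
$$\sum_{k\in\mathbb Z}B_{z,\nu}(a_{p^k})\,p^{k(\rho-s)}=B_{z,\nu}(1)\,U_p(s;z,\nu)=\mathcal I_p(z,\nu)\,U_p(s;z,\nu).\tag{4}$$
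The right side is even in $z$ and in $\nu$, so conventions about contragredients do not matter.

## 4. The shifted moment

Put
$$w(g)=\int_{N(\mathbb A_f)}\phi(ng)\psi_\xi(n)^{-1}dn=\prod_pw_p(g_p).$$
For $p\in S$, the function $u\mapsto w_p(a_{p^k}u)$ is a spherical Hecke function on $H(\mathbb Q_p)$. It is zero for all but finitely many $k$. Let $\lambda_{p,k}$ be its eigenvalue on $\mathcal U^{K_H}$, and define the Dirichlet polynomial
$$\Phi(s)=\prod_{p\in S}\sum_k\lambda_{p,k}\,p^{k(\rho-s)}.$$
Also put
$$\begin{aligned}\kappa_l&=\frac{\sqrt{\mathfrak d}}{2^{l+1}}\int_{iY\in\mathcal D}|Q[Y]|^{l-m}e^{-4\pi\langle\xi,Y\rangle}dY\\&=\frac{\sqrt{\mathfrak d}\,\pi^\rho}{2^{m/2+1}}\,(2c)^{m-2l}\,\frac{\Gamma(2l-m)\,\Gamma(l-2\rho)}{\Gamma(l-\rho)} .\end{aligned}\tag{5}$$
The integral is evaluated in Lorentz coordinates $Y=y(1,x)$ with $y>0$ and $|x|<1$.

**Theorem 2.** *Let $f\in\mathcal U^{K_H}$ be a unit vector with $\tau f=\epsilon_ff$. There is $C>1$ such that, uniformly for $|s|\le\varepsilon$ as $l\to\infty$,*
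$$\begin{aligned}&\kappa_l\sum_{F\in\mathcal B_l}\hat\phi(\nu_F)\,|a_F^f(\xi)|^2L(F,\tfrac12+s)\\&\qquad=\bigl(1+(-1)^l\delta\epsilon_f\bigr)\Bigl[D(s)\Phi(s)+\frac{\Gamma_l(-s)}{\Gamma_l(s)}D(-s)\Phi(-s)\Bigr]+O(C^{-l}).\end{aligned}$$

In this section $l$ is large, and implied constants do not depend on $l$.

### 4.1 The Poincaré series

Define
$$W(g)=W_\xi(g_\infty)\sum_j\frac{\overline{f(u_j)}}{e_j}\,w(u_j^{-1}g_f),\qquad \mathcal P(g)=\sum_{\gamma\in N_{\mathbb Q}\backslash G_{\mathbb Q}}W(\gamma g).$$
We have $W(ng)=\psi_\xi(n)W(g)$ for $n\in N_{\mathbb A}$. The finite part of $W$ is independent of $l$, bounded, and supported in $N(\mathbb A_f)\mathcal C$ for a compact set $\mathcal C$.

**Lemma 2.** *Put $A=2(m+2)^2+1$ and $R_l(t)=t^{l-A}(1+t)^{2A}e^{-ct}$. Uniformly for $g\in G_{\mathbb A}$ and for subsets $\Sigma\subset N_{\mathbb Q}\backslash G_{\mathbb Q}$,*
$$\sum_{\gamma\in\Sigma}|W(\gamma g)|\ll\sup\{R_l(t(\gamma g)):\gamma\in\Sigma,\ W(\gamma g)\ne0\}.$$

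*Proof.* Suppose that $W(\gamma g)\neq0$. Write
$$t=t(\gamma g),\qquad \gamma g_\infty\mathfrak z_0=X+iY,\qquad y=\langle\xi,Y\rangle/\sqrt{2\Delta}.$$
Then $\gamma g_\infty=\mathsf n(X)\mathsf m(t,g_1)k$, where $k$ fixes $\mathfrak z_0$ and $g_1$ is the Lorentz boost taking $\operatorname{Im}\mathfrak z_0$ to $Y/t$. The hyperbolic cosine of this boost is $y/t$. Hence $y\ge t$, and $\|g_1\|\ll y/t$ for any fixed matrix norm.

Since $N_{\mathbb Q}\backslash N_{\mathbb A}$ is compact, we can choose $\gamma$ in its coset so that $X$ is bounded and $\gamma g_f$ lies in a fixed compact set $\mathcal C_1$. Then
$$\|\gamma g_\infty\|\ll\max(t,1/t,y/t)\le(1+y)^2/t.$$
Using $y\ge t$, we get
$$|W(\gamma g)|\ll t^le^{-cy}\ll\|\gamma g_\infty\|^{-A}\,t^{l-A}(1+y)^{2A}e^{-cy}\ll\|\gamma g_\infty\|^{-A}R_l(t).$$

It remains to bound $\sum\|\gamma g_\infty\|^{-A}$ over the $\gamma$ with $\gamma g_f\in\mathcal C_1$. Suppose that $\gamma$ and $\gamma_0$ both satisfy this condition and that $\|\gamma g_\infty\|,\|\gamma_0g_\infty\|\le T$. Then $\gamma\gamma_0^{-1}\in\mathcal C_1\mathcal C_1^{-1}$ has bounded denominators. Its entries are $O(T^2)$, because $\|x^{-1}\|\asymp\|x\|$ on an orthogonal group. So there are $O(T^{A-1})$ such $\gamma$, uniformly in $g$. Since $\|x\|\gg1$ on $G(\mathbb R)$, a dyadic sum finishes the proof. ∎

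By Lemma 2, $\sum|W(\gamma g)|$ is bounded on $G_{\mathbb A}$ for each $l\ge A$. So $\mathcal P$ is bounded, and it satisfies the holomorphy condition by Montel's theorem. Thus it is a cusp form.

Unfold its inner product with $F\in\mathcal B_l$ and integrate over $N_{\mathbb Q}\backslash N_{\mathbb A}$. This picks out the $\xi$-th Fourier coefficient of $F$. Since $\mathcal L_1$ has covolume $\sqrt{\mathfrak d}$, the real place contributes (5), and
$$(\mathcal P,F)=\kappa_l\sum_j\frac{\overline{f(u_j)}}{e_j}\int_{G(\mathbb A_f)}\phi(g)\,\overline{a_F(u_jg;\xi)}\,dg=\kappa_l\,\hat\phi(\nu_F)\,\overline{a_F^f(\xi)}.$$
The last step uses that real $\phi$ act self-adjointly, because $K_pgK_p=K_pg^{-1}K_p$ for $p\in S$. Hence
$$\mathcal P=\kappa_l\sum_{F\in\mathcal B_l}\hat\phi(\nu_F)\,\overline{a_F^f(\xi)}\,F.\tag{6}$$

### 4.2 The spectral side

For a cusp form $F$ put
$$Z(F,s)=\int_{G'_{\mathbb Q}\backslash G'_{\mathbb A}}E^*(s,h)F(h)\,dh.$$
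By its Fourier expansion, $F$ decays exponentially in the cusps of $G'$. So $Z(F,s)$ is meromorphic on $\mathbb C$ and holomorphic for $|s|\le\varepsilon$.

For large $\operatorname{Re}s$, unfold $E$ and use (2). Integration over $N'$ keeps only the frequencies in $\mathbb Q\xi$. Since $\xi$ is primitive and fixed by $u$, what remains of $F$ is $\sum_{n\ge1}a_F(u;n\xi)\,t^le^{-cnt}$. By (A), for $F\in\mathcal B_l$,
$$Z(F,s)=\Gamma_l(s)\,a_F^f(\xi)\,L(F,\tfrac12+s).$$
In view of (6), the left side of Theorem 2 equals $Z(\mathcal P,s)/\Gamma_l(s)$.

### 4.3 The geometric side

We compute $Z(\mathcal P,s)$ for $|s|=\varepsilon$.

**Step 1: terms of bounded height.** Put $q(g)=\langle v,g\xi\rangle$. This polynomial on $G$ is left $N$-invariant and right $G'$-invariant. Since $J(g,\mathfrak z_0)=\langle v,g\tilde{\mathfrak z}_0\rangle$ and $\tilde{\mathfrak z}_0=v'-v-i\sqrt{2/\Delta}\,\xi$, taking imaginary parts gives
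$$t(\gamma h)^{-1}\ge\sqrt{2/\Delta}\,|q(\gamma)|\qquad(\gamma\in G_{\mathbb Q},\ h\in G'_{\mathbb A}).$$

If $W(\gamma h)\ne0$, the rational number $q(\gamma)=q(\gamma h_f)$ lies in the compact set $q(\mathcal C)\subset\mathbb A_f$. It therefore has bounded denominator. So either $q(\gamma)=0$ or $t(\gamma h)\le T_0$, for a constant $T_0\ge1$. By Lemma 2 and (3), the terms with $q(\gamma)\ne0$ contribute $O(T_0^{\,l})$ to $Z(\mathcal P,s)$.

The condition $q(\gamma)=0$ says that the isotropic vector $\gamma^{-1}v$ lies in $\xi^\perp$. By Witt's theorem this means $\gamma\in P(\mathbb Q)G'(\mathbb Q)$. As $a_{-1}\in P'(\mathbb Q)$ lies outside $G(\mathbb R)^+$, it is equivalent to $\gamma\in P_{\mathbb Q}G'_{\mathbb Q}$. These terms unfold, with absolute convergence by Lemma 2 and (3):
$$Z(\mathcal P,s)=\int_{P'_{\mathbb Q}\backslash G'_{\mathbb A}}E^*(s,h)\sum_{x\in M_{\mathbb Q}}W(xh)\,dh+O(T_0^{\,l}).\tag{7}$$

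**Step 2: passage to the constant term.** Let $h=nua_t$ as in (2), and let $x=\mathsf m(r,g)$. If $W(xh)\ne0$, then $xh_f\in N(\mathbb A_f)(\mathcal C\cap P(\mathbb A_f))$. So $r$ lies in a fixed compact subset of $\mathbb A_f^\times$, hence in a fixed finite set $\mathcal R\subset\mathbb Q^\times$. Since $t(xh)=|r|t$, Lemma 2 gives
$$\sum_{x\in M_{\mathbb Q}}|W(xh)|\ll\sum_{r\in\mathcal R}R_l(|r|t).\tag{8}$$
By (3), replacing $E^*$ by $E_0^*$ in (7) makes an error
$$\ll\sum_{r\in\mathcal R}\int_0^\infty R_l(|r|t)\,t^{-A_1-2\rho}e^{-c_1t}\frac{dt}t\ll\int_0^\infty t^{\,l-A-A_1-2\rho}e^{-c_2t}\frac{dt}t\ll\Gamma(l)\,c_2^{-l}$$
for some $c_2>c$. In the middle step we substituted $t\mapsto t/|r|$. This bound also absorbs $T_0^{\,l}$.

**Step 3: the main term.** By (1), it remains to compute, at $s$ and $-s$, the integral
$$I(s)=\int_{P'_{\mathbb Q}\backslash G'_{\mathbb A}}f_s(h)\sum_{x\in M_{\mathbb Q}}W(xh)\,dh .$$
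It converges absolutely by (8).

For $x=\mathsf m(r,g)$ we have $W(x\,\mathsf n(X)h)=\psi(r\langle\xi,gX\rangle)W(xh)$. The integral over $N'$ therefore vanishes unless $g\xi=\pm\xi$. Since $x$ preserves $\mathcal D$, the surviving elements are
$$x=\sigma^i a_r\gamma,\qquad i\in\{0,1\},\quad r\in\mathbb Q_{>0},\quad\gamma\in H(\mathbb Q).$$
For these, $W_\xi(xa_t)=(-1)^{il}(rt)^le^{-crt}$, so the $t$-integral is $(-1)^{il}r^{\rho-s}g_l(s)$. The sum over $\gamma$ unfolds $[H]$ to $H(\mathbb A_f)$. Thus
$$I(s)=g_l(s)\sum_{i,r}(-1)^{il}r^{\rho-s}\sum_j\frac{\overline{f(u_j)}}{e_j}\int_{H(\mathbb A_f)}f(u_ju)\,w(\sigma^ia_ru)\,du .$$
The last integral applies a product of local operators to $f$.

* Let $p\notin S$. Then $w_p=1_{K_p}$ on $M(\mathbb Q_p)$, because $nx\in K_p$ if and only if $n,x\in K_p$, and $\psi_\xi$ is trivial on $N\cap K_p$. So the operator vanishes unless $r\in\mathbb Z_p^\times$. For such $r$ it is the identity when $i=0$. When $i=1$, Lemma 1 shows that it is translation by $\theta_p$ if $2\xi\in\mathcal L_p$, and zero otherwise.
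* Let $p\in S$. Then $\sigma\in K_p$, so $\theta_p$ acts trivially. For both values of $i$, the operator is the scalar $\lambda_{p,k}$ with $k=\operatorname{ord}_pr$.

Since $f$ is a unit vector with $\tau f=\epsilon_ff$, we obtain
$$I(s)=\bigl(1+(-1)^l\delta\epsilon_f\bigr)\,g_l(s)\,\Phi(s).$$

**Proof of Theorem 2.** For $|s|=\varepsilon$, the three steps give
$$Z(\mathcal P,s)=\bigl(1+(-1)^l\delta\epsilon_f\bigr)\sum_\pm\Gamma_l(\pm s)D(\pm s)\Phi(\pm s)+O\bigl(\Gamma(l)c_2^{-l}\bigr).$$
By Stirling's formula, $|\Gamma_l(s)|\gg\Gamma(l)\,c^{-l}l^{-\rho-1}$. Dividing by $\Gamma_l(s)$ proves the theorem on the circle, for any $C$ with $1<C<c_2/c$.

In the main term the possible simple poles at $s=0$ cancel. So both the left side and the main term are holomorphic on $|s|\le\varepsilon$, and the maximum principle extends the estimate to the disc. ∎

## 5. The local factor

**Lemma 3.** *If $z_p$ is tempered for all $p\in S$, then $\Phi(s)=\Lambda_s(\hat\phi)$ for $\operatorname{Re}s>-\frac12$.*

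*Proof.* Fix $p\in S$. Both $K_p$ and $K_p\cap H$ contain elements of determinant $-1$. Restricting Hecke functions to $G^0$ and $H^0$ therefore does not change their spherical transforms, and we work on these groups.

Fix $a=a_{p^k}$. By (4) and analytic continuation in $s$, it suffices to prove that for tempered $z$,
$$\int_{H^0}w_p(ua)\,\Omega_z^H(u)\,du=\int\hat\phi_p(\nu)\,B_{z,\nu}(a)\,d\mu_p^{\rm Pl}(\nu).\tag{9}$$
Indeed, at $z=z_p$ the left side is $\lambda_{p,k}$. Formally, (9) is the Plancherel inversion formula for $\phi_p$. We justify the two interchanges.

First fix $u$. The function $n\mapsto\Omega^G_{-\nu}(nua)$ and the groups $N_j$ are invariant under conjugation by a compact open subgroup of $M(\mathbb Q_p)$ that does not depend on $\nu$. So we may replace $\psi_\xi$ by its average over this subgroup. The orbit of $\xi$ is compact and open in $V_1\otimes\mathbb Q_p$. The average is a multiple of the Fourier transform of the characteristic function of this orbit, so it has compact support. Hence the limit defining $\beta_\nu(ua)$ is attained at an index $j$ independent of $\nu$. Inversion on $G^0$ [M] now gives
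$$w_p(ua)=\int\hat\phi_p(\nu)\,\beta_\nu(ua)\,d\mu_p^{\rm Pl}(\nu).\tag{10}$$

Next fix $\nu$. The function $u\mapsto\beta_\nu(ua)$ is spherical, and by (C) it is integrable against $\Omega_0^H$. Since $|\Omega_z^H|\le\Omega_0^H$, the transforms of its compactly supported truncations converge to $B_{z,\nu}(a)$ uniformly in tempered $z$. Inversion on $H^0$ gives
$$\beta_\nu(ua)=\int B_{z,\nu}(a)\,\Omega^H_{-z}(u)\,d\mu_H^{\rm Pl}(z).$$

By (4), $B_{z,\nu}(a)$ is continuous in $(z,\nu)$. We may therefore insert this formula in (10) and apply Fubini's theorem on compact tori. It follows that the two sides of (9) are continuous Weyl-invariant functions of $z$ with the same inverse spherical transform. So they are equal. ∎

## 6. Proof of Theorem 1, and equidistribution

The duplication formula gives
$$\frac{\Gamma(2l-\rho)}{\Gamma(l-\frac\rho2)\Gamma(l-\frac\rho2+\frac12)}=\frac{2^{2l-\rho-1}}{\sqrt\pi},\qquad\frac{\Gamma(2l-m)}{\Gamma(l-\rho)\Gamma(l-\rho-\frac12)}=\frac{2^{2l-m-1}}{\sqrt\pi}.$$
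Comparing $\omega_l$ with (5), we find $\omega_l=(\mathfrak d/2)^{-1/2}(\pi/4)^{-\rho}\kappa_l$.

At $s=0$ the square bracket in Theorem 2 equals
$$2\Bigl\{D_0\Phi(0)+D_{-1}\Bigl(\frac{\Gamma_l'}{\Gamma_l}(0)\Phi(0)+\Phi'(0)\Bigr)\Bigr\}.$$
The proportion of basis vectors $f$ with $\epsilon_f=(-1)^l$ is $\frac12(1+(-1)^l\chi)$. For each of them, $1+(-1)^l\delta\epsilon_f=1+\delta$. Summing over these $f$ and applying Lemma 3 proves Theorem 1. ∎

The conditional equidistribution theorem [T, Theorem 1.4] follows, now for every $m$ and $\xi$.

**Corollary.** *In the setting of Theorem 1, assume as in [T] that the tempered $F$ contribute nonnegative masses to $\mu_l$, and that the absolute masses of the other $F$ sum to $o(1)$. Let $l\to\infty$ with $(-1)^l=\epsilon$ fixed. Then, weak-$*$ on the spherical unitary dual at $S$,*
$$\mu_l\to b(1+\epsilon\chi)D_0\Lambda_0\quad\text{if }D_{-1}=0,\qquad\frac{\mu_l}{\log l}\to b(1+\epsilon\chi)D_{-1}\Lambda_0\quad\text{otherwise.}$$

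*Proof.* The total variation of $\mu_l$ is at most $|\mu_l(1)|+o(1)$. By Theorem 1, the measures in question therefore have bounded total variation, and they converge on every $\hat\phi$. The spherical unitary dual is compact, and the $\hat\phi$ span a dense subalgebra of its continuous functions by the Stone–Weierstrass theorem. ∎
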